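\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of filamentation near Hill's vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi and Jeong proved that arbitrarily small, localized perturbations of Hill's vortex can develop a tail whose length grows linearly for all times. We give a short proof which does not assume the orbital stability of the vortex. Stability, with an explicit rate, is derived from the conservation laws and the isoperimetric inequality in $\R^5$. The speed of the perturbed vortex is then obtained from the $L^2$ estimate for the difference of two Euler flows.
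\end{abstract}

\section{Introduction}

\subsection{Axi-symmetric Euler equations and Hill's spherical vortex}

A slightly deformed Hill's vortex keeps traveling, but it may leave a thin trail of vorticity along its axis. Choi and Jeong \cite{CJ} showed that this trail can lengthen at a linear rate forever. The purpose of this note is to give a simpler proof of their theorem.

The setting is the incompressible Euler system
\begin{equation}\label{euler}
\partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }[0,\infty)\times\R^3,
\end{equation}
for axi-symmetric flows without swirl. In cylindrical coordinates $(r,\theta,z)$, the vorticity of such a flow is $\omega=r\xi(t,r,z)e_\theta$, and the \emph{relative vorticity} $\xi$ solves
\begin{equation}\label{transport}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\K[\xi]:=\nabla\times(-\Delta)^{-1}(r\xi e_\theta).
\end{equation}
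Let $B(a)$ be the open ball of radius $a$ about the origin of $\R^3$, and put $B=B(1)$ and $B^\tau=B+\tau e_z$. Hill's vortex and its translates are
\[
\xi_H=\one_B,\qquad \xi_H^\tau=\one_{B^\tau}.
\]
Hill \cite{Hill} found that $\xi_H^{Wt}$ solves \eqref{transport} when $W=2/15$.

\subsection{Main results}

As in \cite{Choi,CJ}, perturbations are measured in the norm
\[
\nrm{h}_X:=\nrm{h}_{L^1\cap L^2}+\nrm{r^2h}_{L^1},\qquad \nrm{h}_{L^1\cap L^2}:=\nrm{h}_{L^1}+\nrm{h}_{L^2}.
\]
We call $\xi_0$ \emph{admissible} if it is axi-symmetric and non-negative, $\nrm{\xi_0}_X<\infty$, and $\xi_0,r\xi_0\in L^\infty$. The corresponding solution of \eqref{transport} is denoted by $\xi(t)$. The following is the main theorem of \cite{CJ}, in quantitative form.

\begin{mainthm}\label{thm:A}
For every $\eta\in(0,1)$ there are $\delta,\mu>0$ with the following property. If $\xi_0$ is admissible, $\nrm{\xi_0-\xi_H}_X\le\delta$, and $\supp\xi_0$ contains a point $z_0e_z$ with $z_0\le-1-\eta$, then
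\begin{equation}\label{growth}
\diam(\supp\xi(t))\ge\mu t\qquad\text{for all }t\ge0.
\end{equation}
In particular, for every $\lambda\in(0,1)$ there is an admissible $\xi_0$ with
\begin{equation}\label{local}
\nrm{\xi_0-\xi_H}_{L^1}\le\lambda,\qquad \supp(\xi_0-\xi_H)\subset B(1+\lambda)\setminus B(1-\lambda),
\end{equation}
whose solution satisfies \eqref{growth} for some $\mu>0$. It can be taken to be a patch with $C^\infty$ boundary, or a function in $C_c^\infty(\R^3)$.
\end{mainthm}

We also recover the two infinite time growth results of \cite{CJ}.

\begin{corollary}[Perimeter and gradient growth]\label{cor}
For every $\lambda\in(0,1)$, the data in \eqref{local} can be chosen so that the following hold for all $t\ge0$. In the patch case, the cross-section of the patch in the $(r,z)$ half-plane has perimeter $\gtrsim t$. In the smooth case,
\[
\nrm{\nabla^2\omega(t)}_{L^\infty}\gtrsim\nrm{\partial_r\xi(t)}_{L^\infty}\gtrsim\sqrt t .
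\]
\end{corollary}

Both statements rest on the fact that the perturbed vortex keeps its shape and its speed.

\begin{mainthm}\label{thm:B}
There are absolute constants $C,C_*,\eps_0>0$ such that the following hold for every admissible $\xi_0$.

\smallskip\noindent
(I) If $\nrm{\xi_0-\xi_H}_X\le\delta\le1$, then there is a function $\tau:[0,\infty)\to\R$ such that
\begin{equation}\label{orb}
\tau(0)=0\qquad\text{and}\qquad\nrm{\xi(t)-\xi_H^{\tau(t)}}_X\le\eps\quad\text{for all }t\ge0,
\end{equation}
with $\eps=C\delta^{1/56}$.

\smallskip\noindent
(II) Every function $\tau$ that satisfies \eqref{orb} with some $\eps\le\eps_0$ obeys
\begin{equation}\label{speed}
|\tau(t)-Wt|\le C_*\eps(t+1)\qquad\text{for all }t\ge0.
\end{equation}
\end{mainthm}

This contains \cite[Theorem B]{CJ}. There, (I) is quoted from \cite{Choi} and has no rate, and (II) has $\eps^{1/2}$ in place of $\eps$, with a constant that depends on $\nrm{\xi_0}_{L^\infty}$. We have not tried to optimize the exponent $1/56$. The further results of \cite{CJ} on particles that approach the front of the vortex are not treated here.

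\subsection{Related works}

\noindent\textbf{Formation of a tail.} The tail appears in the analysis of Moffatt--Moore \cite{MM} and in the computations of Pozrikidis \cite{Poz}. The rigorous result is due to Choi--Jeong \cite{CJ}. More recently, Guo--Jeong--Zhao \cite{GJZ} proved linear filamentation for a wide class of thin vortex rings.

\medskip\noindent\textbf{Orbital stability.} Choi \cite{Choi} proved the qualitative form of Theorem \ref{thm:B}(I). His proof combines a variational study of vortex rings, the uniqueness theorem of Amick--Fraenkel \cite{AF}, and concentration compactness. The passage to five dimensions that we use is classical \cite{Ni,AF}. Burton \cite{Burton} showed that Hill's vortex is the unique maximizer of the energy under bounds on the impulse and on $\sup\xi$. Abe--Woo \cite{AW} prove this by the Riesz rearrangement inequality in $\R^5$, and they obtain a qualitative stability theorem under weaker assumptions than those of \cite{Choi}.

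\medskip\noindent\textbf{Stability of the Coulomb energy.} Burchard--Chambers \cite[Theorem 2]{BC} used Talenti's comparison principle \cite{Talenti} to show that a set with almost maximal Coulomb energy is close to a ball. Our Lemma \ref{lem:ball} is their argument, written for densities in $\R^5$, with an extra step that puts the center on the axis. We give the whole proof, including Talenti's part.

\medskip\noindent\textbf{Estimates of the shift.} In \cite{CJ}, the shift is controlled by first bounding its jumps and then running a joint bootstrap on the shift and the particle trajectories. For a pair of Hill's vortices, Sim \cite{Sim} tracks the center of mass instead, under bounds on the size and on the axial extent of the data. He obtains the sharp first power of $\eps$, and remarks that the method applies to a single vortex. For the planar Lamb dipole, Li--Song--Zhou \cite{LSZ} obtain quantitative stability and a speed estimate from a Lyapunov functional.

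\subsection{Ideas of the proof}

\begin{itemize}
\item \textbf{Shape.} Regard $\xi$ as a density on $\R^5$. The impulse becomes its mass, the kinetic energy becomes its Coulomb energy, and Hill's vortex becomes the unit ball. If the energy is almost that of the ball, then the potential almost reaches the largest possible value at some point. This forces the density to nearly fill the unit ball about that point. No compactness argument or uniqueness theorem for steady vortices is needed.

\item \textbf{Speed.} Hill's velocity field is Lipschitz. Hence a flow that is $L^2$-close to it at some time stays $L^2$-close to the exact traveling wave for one more unit of time. At the end of that interval the flow is close to two translates of Hill's vortex, so these translates almost coincide. This replaces the jump estimate and the bootstrap of \cite{CJ}, and it uses no moment in $z$ and no continuity of $\tau$.

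\item \textbf{Tail.} On the axis behind the vortex, the fluid is slower than the vortex. A particle there therefore falls behind linearly. This last step follows \cite[Section 4]{CJ}.
\end{itemize}

\subsection{Organization of the paper}

Section 2 collects standard facts. Theorem \ref{thm:B} is proved in Section 3, and Theorem \ref{thm:A} and Corollary \ref{cor} in Section 4. The letters $c,C$ denote positive absolute constants. Norms are taken over $\R^3$. We write $dx$ for Lebesgue measure on $\R^3$ and $dy$ for Lebesgue measure on $\R^5$.

\section{Preliminaries}

\subsection{Flow map and conservation laws}

We use the classical well-posedness theory \cite{UY,SR,Danchin}; see also \cite[Lemma 3.4]{Choi} for the conservation laws. An admissible $\xi_0$ generates a unique global solution. Its velocity solves \eqref{euler}, is continuous, and is bounded in $H^1\cap L^\infty$ and log-Lipschitz on bounded time intervals. The flow maps $\phi(t,\cdot)$ are volume preserving homeomorphisms that leave the axis invariant, and $\xi(t,\phi(t,x))=\xi_0(x)$. The quantities $\nrm{u(t)}_{L^2}$ and $\int r^2\xi(t)\,dx$ are constant in time. Data in $C_c^\infty$ give smooth solutions.

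\subsection{Axi-symmetric Biot--Savart law}

\begin{lemma}\label{lem:BS}
For axi-symmetric $h$ with $\nrm h_X<\infty$,
\begin{align}
\nrm{\K[h]}_{L^2}&\le C\nrm{r^2h}_{L^1}^{1/2}\nrm{h}_{L^1\cap L^2}^{1/2}\le C\nrm h_X,\label{L2}\\
\sup_{z\in\R}|\K[h](ze_z)|&\le C\nrm{h}_{L^1\cap L^2}.\label{axis}
\end{align}
\end{lemma}

\begin{proof}
We have $|\K[h]|\le C|x|^{-2}*|rh|$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\nrm{\K[h]}_{L^2}\le C\nrm{rh}_{L^{6/5}}\le C\nrm{r^2h}_{L^1}^{1/2}\nrm{h}_{L^{3/2}}^{1/2},
\]
which implies \eqref{L2}. Since $r\le|x-ze_z|$, we also have $|\K[h](ze_z)|\le C\int|h(x)|\,|x-ze_z|^{-1}dx$. This gives \eqref{axis}, because $|x|^{-1}\in L^2+L^\infty$.
\end{proof}

\subsection{Hill's vortex in five dimensions}

Identify a function $h(r,z)$ with the function $h(|y'|,z)$ of $y=(y',z)\in\R^4\times\R$. Then
\[
dy=2\pi^2r^3\,dr\,dz=\pi r^2\,dx
\]
when such functions are integrated. Let $N(y)=(8\pi^2|y|^3)^{-1}$ be the Newtonian kernel of $\R^5$, and let
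\[
D(h):=\int_{\R^5}h\,(N*h)\,dy
\]
be the Coulomb energy. For bounded $h$ with $\nrm h_X<\infty$ and $\Phi=N*h$, we have
\begin{equation}\label{five}
\K[h]=\nabla\times(r\Phi e_\theta),\qquad D(h)=\pi\nrm{\K[h]}_{L^2}^2 .
\end{equation}
Indeed, suppose first that $h$ is smooth with compact support in $\{r>0\}$. The identity
\[
\Delta_{\R^3}(r\Phi e_\theta)=r\Big(\partial_r^2\Phi+\frac3r\partial_r\Phi+\partial_z^2\Phi\Big)e_\theta=r(\Delta_{\R^5}\Phi)e_\theta
\]
shows that the decaying, divergence-free field $r\Phi e_\theta$ equals $(-\Delta)^{-1}(rhe_\theta)$. Integration by parts then gives $\nrm{\K[h]}_{L^2}^2=\int r^2h\Phi\,dx$. The general case follows by approximating $h$ in $X$ with a uniformly bounded sequence and using \eqref{L2}.

Under this identification, $\xi_H$ is the indicator function of the unit ball $\BB\subset\R^5$. Its potential $\Phi_H=N*\one_\BB$ is a function of $R=|y|$:
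\begin{equation}\label{PhiH}
\Phi_H(R)=\begin{cases}\frac16-\frac1{10}R^2,&R\le1,\\[2pt] \frac1{15}R^{-3},&R\ge1,\end{cases}
\qquad\quad -\Phi_H'(R)=\frac{\min(R^5,1)}{5R^4}.
\end{equation}
By \eqref{five}, Hill's velocity is $u_H:=\K[\xi_H]=-r\partial_z\Phi_H\,e_r+(2\Phi_H+r\partial_r\Phi_H)e_z$. It is Lipschitz, it belongs to $H^1(\R^3)$, and
\begin{equation}\label{uH}
u_H(ze_z)=W|z|^{-3}e_z\qquad\text{for }|z|\ge1.
\end{equation}
We write $u_H^\tau=u_H(\cdot-\tau e_z)=\K[\xi_H^\tau]$.

\section{Shape and traveling speed of the perturbation}

\subsection{Densities of almost maximal energy}

Let $\BB^\tau\subset\R^5$ be the unit ball centered at $(0,\tau)\in\R^4\times\R$.

\begin{lemma}\label{lem:ball}
Let $\rho=\rho(|y'|,z)$ satisfy $0\le\rho\le1$ and $0<\int\rho\,dy\le|\BB|$. Then $d:=D(\one_\BB)-D(\rho)\ge0$, and there is $\tau\in\R$ such that
\[
\int_{\BB^\tau}(1-\rho)\,dy\le Cd^{1/7}.
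\]
\end{lemma}

\begin{proof}
The potential $\Phi=N*\rho$ is positive, of class $C^1$, and tends to zero at infinity. Let $S$ be its maximum, attained at $y_0=(y_0',\tau)$.

\medskip\noindent\emph{Step 1: comparison of level sets} (Talenti's argument).
For $0<s<S$, define the non-increasing function $R=R(s)>0$ by $|\{\Phi>s\}|=|\BB|R^5$. Testing $-\Delta\Phi=\rho$ with $(\Phi-s)_+$ and differentiating in $s$ gives, for almost every $s$,
\[
-\frac d{ds}\int_{\{\Phi>s\}}|\nabla\Phi|^2dy=\int_{\{\Phi>s\}}\rho\,dy\le|\BB|\min(R^5,1).
\]
Now use the isoperimetric inequality and the coarea formula, and then the Cauchy--Schwarz inequality on $\{s<\Phi\le s+h\}$ with $h\to0$. For almost every $s$,
\[
\big(5|\BB|R^4\big)^2\le\Big(\frac d{ds}\int_{\{\Phi>s\}}|\nabla\Phi|\,dy\Big)^2\le\big(-5|\BB|R^4R'\big)\,|\BB|\min(R^5,1).
\]
By \eqref{PhiH}, this says that $\frac d{ds}\Phi_H(R(s))\ge1$. Since $\Phi_H(R(s))$ is non-negative and non-decreasing in $s$, we get $\Phi_H(R(s))\ge s$. Therefore
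\[
|\{\Phi>s\}|\le|\{\Phi_H>s\}|\qquad\text{and}\qquad\sigma:=\tfrac16-S\in[0,\tfrac16).
\]

\noindent\emph{Step 2: the maximum is almost $1/6$.}
The sets $\{\Phi_H>s\}$ are balls concentric with $\BB$. By Step 1,
\[
D(\rho)=\int_0^S\int_{\{\Phi>s\}}\rho\,dy\,ds\le\int_0^S\min\big(|\BB|,|\{\Phi_H>s\}|\big)\,ds=\int_\BB\min(\Phi_H,S)\,dy.
\]
Subtracting this from $D(\one_\BB)=\int_\BB\Phi_H\,dy$ gives
\[
d\ge\int_\BB\Big(\sigma-\frac{|y|^2}{10}\Big)_+dy\ge c\,\sigma^{7/2}.
\]

\noindent\emph{Step 3: $\rho$ almost fills the ball about $y_0$.}
Put $\tilde\rho=\rho(y_0+\cdot)$. Since $\int(\one_\BB-\tilde\rho)\,dy\ge0$,
\[
8\pi^2\sigma=\int|y|^{-3}(\one_\BB-\tilde\rho)\,dy\ge\int(|y|^{-3}-1)(\one_\BB-\tilde\rho)\,dy\ge\int_\BB(1-|y|)(1-\tilde\rho)\,dy.
\]
In the last step we dropped the integral outside $\BB$, whose integrand is non-negative. The shell $\{1-\sqrt\sigma\le|y|<1\}$ has volume at most $C\sqrt\sigma$, and $1-|y|>\sqrt\sigma$ on the rest of $\BB$. Hence
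\[
\beta:=\int_\BB(1-\tilde\rho)\,dy\le C\sqrt\sigma\le Cd^{1/7}.
\]

\noindent\emph{Step 4: centering.}
By symmetry, each of the unit balls centered at $(\pm y_0',\tau)$ carries $\rho$-mass $|\BB|-\beta$. The total mass is at most $|\BB|$, so their intersection carries at least $|\BB|-2\beta$. This intersection lies in $\BB^\tau$, and thus $\int_{\BB^\tau}(1-\rho)\,dy\le2\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(I)}

At $t=0$ we take $\tau(0)=0$. Fix $t>0$, write $\xi=\xi(t)$, and set
\[
\rho:=\frac{\min(\xi,1)}{1+\delta},\qquad\text{so that}\qquad\xi-\rho=(\xi-1)_++\delta\rho .
\]
Since $\int r^2\xi_H\,dx=8\pi/15>1$, conservation of impulse gives
\[
\int\rho\,dy\le\frac{\pi}{1+\delta}\int r^2\xi_0\,dx\le\pi\int r^2\xi_H\,dx=|\BB|.
\]
The $L^p$ norms of $\xi$ and of $(\xi-1)_+$ are conserved, and $(\xi_0-1)_+\le|\xi_0-\xi_H|$. Hence $\nrm{\xi-\rho}_{L^1\cap L^2}\le C\delta$. Also $\nrm{r^2(\xi-\rho)}_{L^1}\le\nrm{r^2\xi}_{L^1}\le C$. By \eqref{L2} and conservation of energy,
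\[
\nrm{\K[\rho]}_{L^2}\ge\nrm{\K[\xi_0]}_{L^2}-C\delta^{1/2}\ge\nrm{u_H}_{L^2}-C\delta^{1/2}.
\]
So $D(\one_\BB)-D(\rho)\le C\delta^{1/2}$ by \eqref{five}.

Let $\tau=\tau(t)$ be given by Lemma \ref{lem:ball}, and put $g=(\xi_H^\tau-\xi)_+$. Then $0\le g\le(1-\rho)\one_{B^\tau}$, so $\int r^2g\,dx\le C\delta^{1/14}$. Splitting $B^\tau$ at $r^2=\delta^{1/28}$, we find
\[
\int g\,dx\le2\pi\delta^{1/28}+\delta^{-1/28}\int r^2g\,dx\le C\delta^{1/28}.
\]
Finally, we have pointwise
\[
|\xi-\xi_H^\tau|=\xi-\xi_H^\tau+2g,\qquad|\xi-\xi_H^\tau|^2\le\xi^2-(\xi_H^\tau)^2+2g.
\]
Integrate the first relation against $1+r^2$ and the second against $1$. Since $\int(1+r^2)\xi\,dx$ and $\int\xi^2dx$ are conserved,
\[
\int(1+r^2)|\xi-\xi_H^\tau|\,dx+\nrm{\xi-\xi_H^\tau}_{L^2}^2\le C\delta+C\int g\,dx\le C\delta^{1/28}.
\]
This proves \eqref{orb} with $\eps=C\delta^{1/56}$. \qed

\subsection{Proof of Theorem \ref{thm:B}(II)}

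By \eqref{orb} and \eqref{L2},
\begin{equation}\label{close}
\nrm{u(t)-u_H^{\tau(t)}}_{L^2}\le C\eps\qquad\text{for all }t\ge0.
\end{equation}
Fix $t_0\ge0$, and compare $u$ with the exact solution $U(t)=u_H^{\tau(t_0)+W(t-t_0)}$ of \eqref{euler}. The difference $w=u-U$ is divergence-free and solves
\[
\partial_tw+(u\cdot\nabla)w+(w\cdot\nabla)U+\nabla q=0.
\]
Both $u$ and $U$ are bounded in $H^1\cap L^\infty$ on bounded time intervals, so $w$ is locally Lipschitz in time with values in $L^2$. We may therefore test with $w$, which gives the classical estimate
\[
\frac12\frac d{dt}\nrm w_{L^2}^2=-\int w\cdot(w\cdot\nabla)U\,dx\le\nrm{\nabla u_H}_{L^\infty}\nrm w_{L^2}^2 .
\]
By Gr\"onwall's inequality and \eqref{close} at time $t_0$, we have $\nrm{w(t)}_{L^2}\le C\eps$ for $t\in[t_0,t_0+1]$. Combining this with \eqref{close} at time $t$, we obtain
\[
F\big(\tau(t)-\tau(t_0)-W(t-t_0)\big)\le C\eps,\qquad\text{where }F(a):=\nrm{u_H^a-u_H}_{L^2}.
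\]
The function $F$ is continuous. It is positive for $a\ne0$, since a nonzero $L^2$ function is not periodic. Moreover, $F(a)/|a|\to\nrm{\partial_zu_H}_{L^2}>0$ as $a\to0$, and $F(a)\to\sqrt2\,\nrm{u_H}_{L^2}$ as $|a|\to\infty$. Hence $F(a)\ge c\min(|a|,1)$. If $\eps_0$ is small enough, it follows that
\[
|\tau(t)-\tau(t_0)-W(t-t_0)|\le C_*\eps\qquad\text{whenever }0\le t-t_0\le1.
\]
Dividing $[0,t]$ into at most $t+1$ intervals of length at most one gives \eqref{speed}. \qed

\section{Dynamics of the perturbed Hill's vortex}

\subsection{Trajectories behind the vortex}

Given $\eta\in(0,1)$, define $\mu>0$ by $W(1+\eta/2)^{-3}=W-4\mu$.

\begin{proposition}\label{prop:tail}
There is $\eps_1=\eps_1(\eta)\in(0,1)$ with the following property. Suppose that \eqref{orb} holds with $\eps\le\eps_1$. Let $z_0\le-1-\eta$, and write $\phi(t,z_0e_z)=z(t)e_z$. Then for all $t\ge0$,
\begin{equation}\label{tail}
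\tau(t)-z(t)\ge1+\frac\eta2+\mu t\qquad\text{and}\qquad z'(t)\le W-2\mu.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{speed} and \eqref{axis}, we can choose $\eps_1$ so small that, for all $t\ge0$,
\[
\tau(t)\ge(W-\mu)t-\frac\eta4\qquad\text{and}\qquad\big|u(t)-u_H^{\tau(t)}\big|\le2\mu\ \text{ on the axis}.
\]
Let $T\in(0,\infty]$ be the first time at which $z(t)$ reaches $-1-\frac34\eta+(W-2\mu)t$. For $t<T$, the lower bound on $\tau$ gives the first inequality in \eqref{tail}. By \eqref{uH}, this in turn gives
\[
z'(t)\le W(1+\eta/2)^{-3}+2\mu=W-2\mu .
\]
So $z(t)\le-1-\eta+(W-2\mu)t$ for $t<T$, and by continuity $T=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Theorem \ref{thm:B}(I), there is $\delta\in(0,1)$, depending only on $\eta$, such that $\nrm{\xi_0-\xi_H}_X\le\delta$ implies \eqref{orb} with $\eps=\eps_1(\eta)$. The support of $\xi(t)$ is the image of $\supp\xi_0$ under the flow, so it contains $z(t)e_z$. It also meets $B^{\tau(t)}$, because
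\begin{equation}\label{core}
\int_{B^{\tau(t)}}\xi(t)\,dx\ge|B|-\eps_1>1.
\end{equation}
By \eqref{tail}, every point of $B^{\tau(t)}$ has height at least $z(t)+\mu t$. This proves \eqref{growth}.

To construct the data, take $\eta=\lambda/2$. Let $b:\mathbb S^2\to[0,1]$ be smooth, axi-symmetric, and supported in a small cap about $-e_z$, with $b(-e_z)=1$. The set
\[
A_0=\{s\nu:\ \nu\in\mathbb S^2,\ 0\le s<1+\eta b(\nu)\}
\]
is open and connected, and it has smooth boundary. It satisfies $B\subset A_0\subset B(1+\eta)$, and its closure contains $-(1+\eta)e_z$. For the patch, take $\xi_0=\one_{A_0}$. For smooth data, take an axi-symmetric $\xi_0\in C_c^\infty(\R^3;[0,1])$ that equals $1$ on $A_0$ and is supported in a thin neighborhood of $\overline{A_0}$. If the cap and the neighborhood are small enough, then $\nrm{\xi_0-\xi_H}_X\le\min(\delta,\lambda)$ and \eqref{local} holds. \qed

\subsection{Proof of Corollary \ref{cor}}

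We use the data just constructed, and argue much as in \cite{CJ}. The set $A(t)=\phi(t,A_0)$ is bounded, open and connected, and $\xi(t)=1$ on it. The integral of $\xi(t)$ outside $A(t)$ is conserved and is at most $\delta<1$. So $A(t)$ meets $B^{\tau(t)}$, by \eqref{core}. Its closure contains $z(t)e_z$, where $z_0=-1-\eta$. Hence the heights of the points of $A(t)$ fill an interval $J$ of length at least $\mu t$.

In the patch case, the boundary of the cross-section of $A(t)$ has a point with $r>0$ at each height in $J$. Its length is therefore at least $\mu t$.

In the smooth case, let $\Lambda=\nrm{\partial_r\xi(t)}_{L^\infty}>0$. At each height in $J$, we have $\xi(t)\ge1/2$ on an interval in $r$ of length $1/(2\Lambda)$, hence on an annulus of area at least $\pi/(4\Lambda^2)$. Thus
\[
\nrm{\xi_0}_{L^1}=\nrm{\xi(t)}_{L^1}\ge\frac{\pi\mu t}{8\Lambda^2},
\]
which gives $\Lambda\gtrsim\sqrt t$. Finally, the second Cartesian component of the vorticity satisfies $\omega_2(t,r,0,z)=r\xi(t,r,z)$. So $\xi(t,r,z)=\int_0^1\partial_1\omega_2(t,sr,0,z)\,ds$, and differentiating in $r$ gives $\Lambda\le\nrm{\nabla^2\omega(t)}_{L^\infty}$. \qed

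\end{document}
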